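\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HConn}{\mathrm{Conn}^\infty}
\newcommand{\HRep}{\mathrm{Rep}^\infty}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wdeg}[1]{\lVert#1\rVert}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[The Riemann--Hilbert functor via radial contractions]{The Riemann--Hilbert Functor for Higher Lie Algebroid Connections via Radial Contractions}
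\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holtrop and Pedregal showed that the connections of a higher Lie algebroid on graded vector bundles, flat or not, integrate through an $A_\infty$-functor to connections of its homotopy groupoid. We give a short proof of this theorem. The bundle-valued forms on a simplex contract radially onto the fiber over each vertex, and the functor is a composite of these contractions. The $A_\infty$-equations then follow from one application of the Leibniz rule. The only analytic inputs are ordinary parallel transport and the Poincar\'e lemma. Afterwards, we check that the functor is given by the usual iterated integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connection on a vector bundle $E\to M$ assigns to every path its parallel transport. For flat connections this yields the classical Riemann--Hilbert functor
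\[
\mathrm{Flat}(M)\longrightarrow \mathrm{Rep}(\Pi_1(M)).
\]
Parallel transport factors through the sections of $E$ along the path. If $J_1$ extends a vector over the final point to a parallel section, and $P_0$ evaluates a section at the initial point, then parallel transport is $P_0J_1$.

Holtrop and Pedregal \cite{HP} recently constructed a Riemann--Hilbert functor in a much wider setting: the bundle is graded, the connection may be curved, and $TM$ is replaced by a higher Lie algebroid $\Ascr$. Does their functor have an equally short description? We show that it does, and obtain a new proof of their main theorem.

\begin{introthm}[cf. Theorem \ref{thm:main}]\label{thm:A}
Every higher Lie algebroid $\Ascr\to M$ admits an $A_\infty$-functor of curved dg-categories
\[
\RH:\HConn(\Ascr)\to\HConn(\Pi_\infty(\Ascr))
\]
which preserves the underlying graded bundles and extends parallel transport along paths. It satisfies $K_{\RH(D)}=\RH_1(K_D)$, and so it restricts to an $A_\infty$-functor $\HRep(\Ascr)\to\HRep(\Pi_\infty(\Ascr))$ between the dg-categories of representations up to homotopy.
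\end{introthm}

The proof in \cite{HP} defines iterated integrals over cubes relative to an auxiliary connection and establishes a non-abelian Stokes's theorem for them. It transfers the result to simplices along specially built maps $[0,1]^k\to\Delta^k$, and then shows that the resulting series converge and do not depend on the auxiliary connection. We need none of these steps. Our argument stays on the simplex and runs as follows:
\begin{enumerate}
\item The forms on a $k$-simplex $\sigma$ make up an $A_\infty$-module over $\HConn(\Ascr)$. These modules form a dg-category, whose differential $\bd$ squares to zero even though the connections are curved.
\item Radial gauge at the $i$th vertex provides a restriction $P_i$, an extension $J_i$ and a homotopy $H_i$ with $\bd H_i=J_iP_i-1$.
\item The value of the functor on $\sigma$, for objects and morphisms alike, is
\begin{equation}\label{eq:intro}
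\Phi_\sigma=P_0H_1H_2\cdots H_{k-1}J_k .
\end{equation}
\end{enumerate}
Applying $\bd$ to \eqref{eq:intro} either deletes one $H_i$, which produces the $i$th face, or replaces it by $J_iP_i$, which produces the composite of a front and a back face. This is the $A_\infty$-equation.

The functor of \cite{HP} depends on a choice of maps $[0,1]^k\to\Delta^k$, called there a good cube-to-simplex family. Our second result, which is not used for Theorem \ref{thm:A}, shows that \eqref{eq:intro} corresponds to one such choice.

\begin{introthm}[cf. Theorem \ref{thm:chen}]\label{thm:B}
Up to conjugation by the grading involution of the bundles, $\RH$ is the functor of \cite{HP} for an explicit good cube-to-simplex family.
\end{introthm}

Earlier constructions of the functor rest on Chen's iterated integrals \cite{Che}. Gugenheim extended the de Rham map to an $A_\infty$-map, first by acyclic models \cite{Gug76} and then by iterated integrals \cite{Gug77}. Flat connections on graded bundles were integrated by Igusa \cite{Igu} and Block--Smith \cite{BS} over manifolds, and by Arias Abad--Sch\"atz \cite{AS} over Lie algebroids; for higher algebroids see also \cite{Zen}. Antweiler \cite{Ant} allowed scalar curvature. He defines holonomy forms by differential equations, as we do with $J_i$ and $H_i$, but he works on the path space and uses cubes. Chuang--Holstein--Lazarev \cite{CHL} compare the flat categories over a manifold by homotopical and sheaf-theoretic methods.

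The closest precedent for \eqref{eq:intro} that we know is scalar. Getzler \cite[Sect.~3]{Get} writes the integral of a form over a simplex as a composite of Dupont's \cite{Dup} radial homotopies followed by evaluation at a vertex, and he proves this by the Leibniz computation above. Our formula is a non-abelian version of his. The other tools are also standard: radial gauge is classical, the sign-absorbing formalism of Section \ref{sect:dg} is that of $A_\infty$-modules \cite{GJ,Pos}, and Proposition \ref{prop:contraction} is a case of homological perturbation \cite{Cra,Hog}, which we prove directly. Our contribution is to combine them into a construction of the whole functor.

Section \ref{sect:connections} fixes definitions and signs. Section \ref{sect:contractions} builds the contractions, and Section \ref{sect:RH} proves Theorem \ref{thm:A}. Section \ref{sect:chen} proves Theorem \ref{thm:B}.

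\section{Higher connections and $A_\infty$-functors}\label{sect:connections}

Throughout, $\Ascr\to M$ is a higher Lie algebroid, that is, a non-negatively graded manifold with a degree $1$ vector field $Q$ such that $Q^2=0$. Its dga of functions is $C(\Ascr)$. Graded vector bundles have finite rank. This section only recalls definitions, with the signs used in \cite{HP}.

\subsection{Higher Lie algebroid connections}

\begin{definition}
An \textbf{$\Ascr$-connection} on a graded vector bundle $E\to M$ is a degree $1$ operator $D$ on $C(\Ascr)\otimes_{C^\infty(M)}\Gamma(E)$ with $D(\xi e)=(Q\xi)e+(-1)^{\abs\xi}\xi De$. Its \textbf{curvature} is $K_D:=D^2$. The curved dg-category $\HConn(\Ascr)$ has the pairs $(E,D)$ as objects. Its morphisms $\eta:E_1\to E_0$ are the graded $C(\Ascr)$-linear operators, with differential $[D,\eta]:=D_0\eta-(-1)^{\abs\eta}\eta D_1$. The objects with $K_D=0$ span the full subcategory $\HRep(\Ascr)$.
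\end{definition}

For $\Ascr=T\Delta^k$, a connection decomposes by form degree as
\begin{equation}\label{eq:decomposition}
D=d^\nabla+\omega_0+\omega_2+\omega_3+\cdots,\qquad \omega_p\in\Omega^p(\Delta^k,\End^{1-p}(E)),
\end{equation}
where $\nabla$ is an ordinary degree-preserving connection.

\subsection{Connections on the homotopy groupoid}

Let $v_0,\dots,v_k$ be the vertices of $\Delta^k$. We identify an order-preserving map $f:[m]\to[k]$ with the affine map $\Delta^m\to\Delta^k$ that it induces.

\begin{definition}
The $k$-simplices of the \textbf{homotopy groupoid} $\Pi_\infty(\Ascr)$ are the morphisms $\sigma:T\Delta^k\to\Ascr$, each given by a smooth map $\sigma_0:\Delta^k\to M$ and a dga map $\sigma^*:C(\Ascr)\to\Omega(\Delta^k)$ over it. The structure maps $\sigma\mapsto f^*\sigma$ are given by precomposition, and the plots are the smooth families of such morphisms.
\end{definition}

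We write $x_i:=\sigma_0(v_i)$ for the vertices of $\sigma$ and $d_i\sigma$ for its $i$th face. The faces spanned by $0,\dots,j$ and by $j,\dots,k$ are $\sigma_{\le j}$ and $\sigma_{\ge j}$. We set
\[
\Omega_\sigma(E):=\Omega(\Delta^k,\sigma_0^*E),
\]
so that $\Omega_x(E)=E_x$ for a $0$-simplex $x$. Connections and morphisms pull back along $\sigma$: if $D=Q+\Gamma$ in a local frame, its pullback is $d+\sigma^*\Gamma$. Pullback respects compositions, differentials and curvatures. We keep the names $D$ and $\eta$ for the induced operators on the spaces $\Omega_\sigma(E)$.

We use the standard description of groupoid connections by cochains \cite{AC}. A \textbf{cochain} $\phi:E\to E'$ of degree $n$ assigns to each $k$-simplex $\sigma$, for all $k\ge0$, a map $\phi(\sigma)\in\Hom^{n-k}(E_{x_k},E'_{x_0})$ that is smooth along plots. Cochains form a dg-category with
\[
(\phi\psi)(\sigma):=\sum_{j=0}^k(-1)^{j\abs\psi}\phi(\sigma_{\le j})\psi(\sigma_{\ge j}),\qquad
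(\delta\phi)(\sigma):=(-1)^{\abs\phi}\sum_{i=1}^{k-1}(-1)^i\phi(d_i\sigma).
\]

\begin{definition}
A \textbf{$\Pi_\infty(\Ascr)$-connection} on $E$ is a degree $1$ cochain $F:E\to E$ which is \textbf{normalized}: it is the identity on degenerate $1$-simplices and vanishes on degenerate simplices of higher dimension. Its \textbf{curvature} is $K_F:=\delta F+FF$. The curved dg-category $\HConn(\Pi_\infty(\Ascr))$ has the pairs $(E,F)$ as objects and the cochains as morphisms, with differential $\phi\mapsto\delta\phi+F'\phi-(-1)^{\abs\phi}\phi F$. The objects with $K_F=0$ span $\HRep(\Pi_\infty(\Ascr))$.
\end{definition}

\subsection{$A_\infty$-functors}

A \textbf{word} from $E_\ell$ to $E_0$ is a tensor $w=\eta_1|\cdots|\eta_\ell$ of homogeneous morphisms $\eta_i:E_i\to E_{i-1}$ of $\HConn(\Ascr)$. Its degree is $\wdeg w:=\sum_i(\abs{\eta_i}-1)$. Each object $E$ has an empty word $\varnothing_E$, and sums over splittings $w=w'w''$ always allow empty factors. With $e_i:=\wdeg{\eta_1|\cdots|\eta_i}$, the \textbf{bar differential} is
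\begin{align*}
bw:={}&\sum_{i=0}^{\ell}(-1)^{e_i}\,\eta_1|\cdots|\eta_i|K_{D_i}|\eta_{i+1}|\cdots|\eta_\ell
+\sum_{i=1}^{\ell}(-1)^{e_{i-1}}\,\eta_1|\cdots|[D,\eta_i]|\cdots|\eta_\ell\\
&+\sum_{i=1}^{\ell-1}(-1)^{e_i}\,\eta_1|\cdots|\eta_i\eta_{i+1}|\cdots|\eta_\ell .
\end{align*}
It is a degree $1$ coderivation for the splitting of words, and $b^2=0$. The latter merely restates the axioms of a curved dg-category: $[D,K_D]=0$, $[D,[D,\eta]]=[K_D,\eta]$, the Leibniz rule and associativity.

An $A_\infty$-functor $\RH$ that preserves the underlying bundles and has no arity $0$ component consists of a connection $\RH(D)$ for each object $(E,D)$ and of $\R$-multilinear maps $\RH_\ell$ of degree $1-\ell$, for $\ell\ge1$. We collect these data by setting
\[
\Psi(\varnothing_E):=\RH(D),\qquad \Psi(\eta_1|\cdots|\eta_\ell):=\RH_\ell(\eta_1,\dots,\eta_\ell),
\]
so that $\Psi(w)$ is a cochain of degree $\wdeg w+1$. The \textbf{$A_\infty$-equations} are
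\begin{equation}\label{eq:Ainfty}
\Psi(bw)=\delta\Psi(w)+\sum_{w=w'w''}(-1)^{\wdeg{w'}}\Psi(w')\Psi(w'').
\end{equation}
For $w$ empty, this reads $\RH_1(K_D)=K_{\RH(D)}$. For $w$ non-empty, the term $\delta\Psi(w)$ and the two terms with an empty factor add up to the differential of the morphism $\Psi(w)$.

\section{Radial contractions}\label{sect:contractions}

\subsection{The dg-category of simplices}\label{sect:dg}

\begin{definition}
Let $\rho$ and $\sigma$ be simplices of $\Pi_\infty(\Ascr)$, of any dimensions. An \textbf{arrow} $T:\rho\to\sigma$ of degree $\abs T$ assigns to every word $w$ from $E_\ell$ to $E_0$, multilinearly in its letters, an $\R$-linear map
\[
T(w):\Omega_\rho(E_\ell)\to\Omega_\sigma(E_0)
\]
of degree $\abs T+\wdeg w$. We compose and differentiate arrows by
\[
(ST)(w):=\sum_{w=w'w''}(-1)^{\abs T\wdeg{w'}}S(w')T(w''),\qquad(\partial T)(w):=(-1)^{\abs T}T(bw).
\]
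\end{definition}

Composition is associative, and $\partial$ is a square-zero derivation because $b$ is a square-zero coderivation. A linear map $L:\Omega_\rho(E)\to\Omega_\sigma(E)$, given for every $E$, will be regarded as an arrow that vanishes on non-empty words. Then $\partial L=0$ and $(LT)(w)=L\circ T(w)$. The unit arrow $1$ is of this kind.

Each simplex $\sigma$ carries a degree $1$ arrow $\bD=\bD_\sigma:\sigma\to\sigma$, defined by
\[
\bD(\varnothing_E):=D,\qquad \bD(\eta):=\eta,\qquad \bD(w):=0\ \text{ on longer words.}
\]

\begin{lemma}\label{lem:flat}
We have $\partial\bD+\bD\bD=0$. Hence simplices and arrows form a dg-category with differential
\[
\bd T:=\partial T+\bD T-(-1)^{\abs T}T\bD .
\]
\end{lemma}

\begin{proof}
We must check that $\bD(bw)=(\bD\bD)(w)$. On words of length $0$, $1$ and $2$, both sides equal $D^2$, $[D,\eta_1]$ and $(-1)^{\wdeg{\eta_1}}\eta_1\eta_2$, respectively. On longer words both vanish. Finally, $\bd$ is a derivation and $\bd^2T=[\partial\bD+\bD\bD,T]=0$.
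\end{proof}

For $f:[m]\to[k]$, the pullback of forms $f^*:\sigma\to f^*\sigma$ commutes with $\bD$, so $\bd f^*=0$. A special case is the \textbf{restriction} $P_i:\sigma\to x_i$, which evaluates the $0$-form component at $v_i$. Let $\iota_i$ be contraction with the \textbf{radial vector field} $y\mapsto y-v_i$ on $\Delta^k$. Since $f$ is affine,
\begin{equation}\label{eq:natural}
\iota_jf^*=f^*\iota_{f(j)},\qquad P_jf^*=P_{f(j)} .
\end{equation}

\subsection{Contraction onto a vertex}

In this subsection we fix a $k$-simplex $\sigma$ and a vertex $v=v_i$, and we drop the index $i$ where possible. The following lemma contains all the analysis that we need.

\begin{lemma}\label{lem:radial}
Let $(E,D)\in\HConn(\Ascr)$, $u\in E_{x_i}$ and $\alpha\in\Omega_\sigma(E)$. There is a unique $\beta\in\Omega_\sigma(E)$ with
\begin{equation}\label{eq:radial}
\iota\beta=0,\qquad P\beta=u,\qquad \iota D\beta=\iota\alpha .
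\end{equation}
It is linear in $(u,\alpha)$, and has degree $n$ if $u$ and $\alpha$ have degrees $n$ and $n+1$. It depends smoothly on parameters whenever $\sigma$, $u$ and $\alpha$ do.
\end{lemma}

\begin{proof}
Decompose $D$ as in \eqref{eq:decomposition}, and trivialize $\sigma_0^*E$ by $\nabla$-parallel transport along the rays from $v$. Then $d^\nabla=d+\omega_1$ with $\iota\omega_1=0$, and of course $\iota\omega_0=0$. So if $\iota\beta=0$ and $\omega_+:=\omega_2+\omega_3+\cdots$, we have $\iota D\beta=\iota(d\beta+\omega_+\beta)$.

Let $r_t(y):=v+t(y-v)$, and let $h\gamma:=\int_0^1t^{-1}r_t^*\iota\gamma\,dt$ be the homotopy operator of the Poincar\'e lemma. It depends only on $\iota\gamma$, and satisfies
\[
dh+hd=1-P,\qquad \iota h=0,\qquad Ph=0,
\]
where $P\gamma$ is viewed as a constant section. For any $\gamma$, the conditions $\iota\beta=0$, $P\beta=u$, $\iota d\beta=\iota\gamma$ are equivalent to $\beta=u+h\gamma$. Indeed, they imply $\beta=P\beta+hd\beta=u+h\gamma$. Conversely, $u+h\gamma$ satisfies them because $\iota dh\gamma=\iota(\gamma-P\gamma-hd\gamma)=\iota\gamma$.

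Therefore \eqref{eq:radial} is equivalent to $\beta=u+h(\alpha-\omega_+\beta)$. The operator $h\omega_+$ raises the form degree, so the unique solution is the finite sum
\[
\beta=\sum_{m=0}^k(-h\omega_+)^m(u+h\alpha).
\]
The remaining claims follow from this formula and from the smooth dependence of parallel transport on parameters.
\end{proof}

\begin{lemma}\label{lem:arrows}
Let $U:\rho\to x_i$ and $A:\rho\to\sigma$ be arrows of degrees $n$ and $n+1$. There is a unique arrow $S:\rho\to\sigma$ of degree $n$ with
\[
\iota S=0,\qquad PS=U,\qquad \iota\bD S=\iota A .
\]
\end{lemma}

\begin{proof}
Evaluate on $w=\eta_1|\cdots|\eta_\ell$ and on $e\in\Omega_\rho(E_\ell)$. The conditions say that $\beta=S(w)e$ solves \eqref{eq:radial} with
\begin{equation}\label{eq:recursion}
u=U(w)e,\qquad \alpha=A(w)e-(-1)^{n\wdeg{\eta_1}}\eta_1\,S(\eta_2|\cdots|\eta_\ell)e,
\end{equation}
where the last term is absent for $\ell=0$. Now apply Lemma \ref{lem:radial} and induct on $\ell$.
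\end{proof}

\begin{definition}
The \textbf{radial extension} $J=J_i:x_i\to\sigma$ and the \textbf{radial homotopy} $H=H_i:\sigma\to\sigma$ are the arrows of degrees $0$ and $-1$ determined by
\begin{equation}\label{eq:JH}
\begin{aligned}
\iota J&=0,&\qquad PJ&=1,&\qquad \iota\bD J&=0,\\
\iota H&=0,& PH&=0,& \iota\bD H&=-\iota .
\end{aligned}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:contraction}
The following identities hold:
\begin{enumerate}
\item $\bd J_i=0$ and $\bd H_i=J_iP_i-1$;
\item $H_iJ_i=0$ and $H_iH_i=0$;
\item $f^*J_i=J_j$ and $f^*H_i=H_jf^*$ for every $f:[m]\to[k]$ with $f(j)=i$, where $J_j$ and $H_j$ belong to the simplex $f^*\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the uniqueness in Lemma \ref{lem:arrows}, an arrow $S$ vanishes as soon as $\iota S$, $PS$ and $\iota\bD S$ do. Note also that $\iota S=0$ implies $\iota\bd S=\iota\bD S$, since $\iota$ then kills $\partial S$ and $S\bD$.

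(1) For $S=\bd J$ we find $\iota S=\iota\bD J=0$, $PS=\bd(PJ)=0$ and $\iota\bD S=\iota\bd S=0$. Thus $\bd J=0$. For $S=\bd H-JP+1$ we find $\iota S=\iota\bD H+\iota=0$, $PS=\bd(PH)-P+P=0$ and $\iota\bD S=\iota\bd S=0$.

(2) Let $S=HT$ with $T=J$ or $T=H$. Then $\iota S=0$, $PS=0$ and $\iota\bD S=-\iota T=0$.

(3) By \eqref{eq:natural} and \eqref{eq:JH}, the arrows $f^*J_i-J_j$ and $f^*H_i-H_jf^*$ are killed by $\iota_j$, by $P_j$ and by $\iota_j\bD$.
\end{proof}

\section{The Riemann--Hilbert functor}\label{sect:RH}

\begin{definition}
For a $k$-simplex $\sigma$, we define the arrow $\Phi_\sigma:x_k\to x_0$ of degree $1-k$ by
\[
\Phi_\sigma:=P_0H_1\cdots H_{k-1}J_k\quad\text{if $k\ge1$,}\qquad \Phi_\sigma:=\bD_\sigma\quad\text{if $k=0$.}
\]
The \textbf{Riemann--Hilbert functor} is given by $\Psi(w)(\sigma):=(-1)^{k\wdeg w}\Phi_\sigma(w)$.
\end{definition}

\begin{theorem}\label{thm:main}
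These formulas define an $A_\infty$-functor
\[
\RH:\HConn(\Ascr)\to\HConn(\Pi_\infty(\Ascr))
\]
with $K_{\RH(D)}=\RH_1(K_D)$. It restricts to an $A_\infty$-functor $\HRep(\Ascr)\to\HRep(\Pi_\infty(\Ascr))$. In the notation of \eqref{eq:decomposition}, $\RH(D)$ is $\omega_0$ on $0$-simplices and is $\nabla$-parallel transport from $x_1$ to $x_0$ on $1$-simplices.
\end{theorem}

\begin{proof}
Each $\Psi(w)$ is smooth along plots by Lemma \ref{lem:radial} and the recursion \eqref{eq:recursion}, so it is a cochain of degree $\wdeg w+1$. By Proposition \ref{prop:contraction}(3) and \eqref{eq:natural}, for any $f:[m]\to[k]$ with $m\ge1$ we can compute $\Phi_{f^*\sigma}$ on $\sigma$ itself:
\begin{equation}\label{eq:faces}
\Phi_{f^*\sigma}=P_{f(0)}H_{f(1)}\cdots H_{f(m-1)}J_{f(m)} .
\end{equation}

Suppose that $f$ is not injective, so that two consecutive indices in \eqref{eq:faces} agree. For $m=1$ the product is $P_iJ_i=1$. For $m\ge2$ it contains $P_iH_i$, $H_iH_i$ or $H_iJ_i$, and so it vanishes. Hence $\RH(D)$ is normalized, and it is a $\Pi_\infty(\Ascr)$-connection.

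For $k\ge1$, the Leibniz rule, Proposition \ref{prop:contraction}(1) and \eqref{eq:faces} give
\begin{align*}
\bd\Phi_\sigma&=\sum_{i=1}^{k-1}(-1)^{i-1}P_0H_1\cdots H_{i-1}(J_iP_i-1)H_{i+1}\cdots H_{k-1}J_k\\
&=\sum_{i=1}^{k-1}(-1)^i\big(\Phi_{d_i\sigma}-\Phi_{\sigma_{\le i}}\Phi_{\sigma_{\ge i}}\big).
\end{align*}
Since $\bd\Phi_\sigma=\partial\Phi_\sigma+\Phi_{x_0}\Phi_\sigma+(-1)^k\Phi_\sigma\Phi_{x_k}$, this says that
\begin{equation}\label{eq:main}
-\partial\Phi_\sigma=-\sum_{i=1}^{k-1}(-1)^i\Phi_{d_i\sigma}+\sum_{j=0}^k(-1)^j\Phi_{\sigma_{\le j}}\Phi_{\sigma_{\ge j}} .
\end{equation}
For $k=0$, equation \eqref{eq:main} is Lemma \ref{lem:flat}.

Evaluate \eqref{eq:main} on a word $w$ and multiply by $(-1)^{k\wdeg w}$. The left-hand side becomes $\Psi(bw)(\sigma)$, and the first sum becomes $(\delta\Psi(w))(\sigma)$. In the second sum, the term $\Phi_{\sigma_{\le j}}(w')\Phi_{\sigma_{\ge j}}(w'')$ carries the sign with exponent
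\[
k\wdeg w+j+(1-k+j)\wdeg{w'}\equiv\wdeg{w'}+j(\wdeg{w''}+1)+j\wdeg{w'}+(k-j)\wdeg{w''}\pmod 2,
\]
which is its sign in $(-1)^{\wdeg{w'}}(\Psi(w')\Psi(w''))(\sigma)$. This proves \eqref{eq:Ainfty}.

The empty word gives $K_{\RH(D)}=\RH_1(K_D)$. So flat objects go to flat objects, and $\RH$ restricts to the full subcategories that they span.

Finally, the value of $\RH(D)$ on $0$-simplices is $\omega_0$ by definition. On $\Delta^1$, a form killed by $\iota_1$ is a section. Then \eqref{eq:JH} says that $J_1(\varnothing_E)u$ is the $\nabla$-parallel section with value $u$ at $v_1$, so $P_0J_1(\varnothing_E)$ is parallel transport.
\end{proof}

\section{Iterated integrals}\label{sect:chen}

In this section we fix a $k$-simplex $\sigma$ with $k\ge1$ and identify $\Phi_\sigma$ with an iterated integral. For each object, write $D=d^\nabla+\omega$ as in \eqref{eq:decomposition}. Then $\bD=d^\nabla+\Theta$, where $\Theta(\varnothing_E)=\omega$ and $\Theta(\eta)=\eta$.

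Let $\gamma:[0,1]\times Y\to\Delta^k$ be a smooth family of paths, with time $t$ and with parameters in a cube $Y$. Pull everything back along $\gamma$, and let $\kappa$ be contraction with $\partial/\partial t$. On forms without $dt$ we have $\kappa\bD=\nabla_t+\dot\Theta$, where $\dot\Theta$ has degree $0$ and consists of the contracted forms $\kappa(\Theta(w))$. Let $U^\gamma(s)$ be the propagator, from time $s$ to time $0$, of the linear differential equation $(\nabla_t+\dot\Theta)Z=0$. Its value on a word is a homomorphism-valued form on $Y$. If $\tau$ denotes parallel transport, Picard iteration gives
\[
U^\gamma(s)=\sum_{m\ge0}\ \int_{0\le s_1\le\dots\le s_m\le s}\tau_{0\leftarrow s_1}\dot\Theta(s_1)\tau_{s_1\leftarrow s_2}\cdots\dot\Theta(s_m)\tau_{s_m\leftarrow s}\;ds_1\cdots ds_m .
\]
On a word $\eta_1|\cdots|\eta_\ell$, this is the sum of the iterated integrals of $\eta_1,\dots,\eta_\ell$ with any number of $\omega$'s inserted. The sum is finite because $\kappa\omega$ has positive form degree. Propagators are unchanged by rescaling time and multiply under concatenation, so they are also defined for broken paths.

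\begin{definition}
Let $y_0:=v_0$ and $y_j:=(1-t_j)y_{j-1}+t_jv_j$, viewed as a map $[0,1]^j\to\Delta^k$. The family $\theta_k:[0,1]\times[0,1]^{k-1}\to\Delta^k$ consists of the broken lines through $y_0,y_1,\dots,y_{k-1},v_k$, which spend time $1/k$ on each leg.
\end{definition}

\begin{theorem}\label{thm:chen}
We have
\[
\Phi_\sigma=(-1)^{\binom{k-1}2}\int_{[0,1]^{k-1}}U^{\theta_k}(1).
\]
Consequently, Theorem \ref{thm:B} holds for the family obtained from $\theta$ by substituting $1-t_j$ for each $t_j$.
\end{theorem}

\begin{proof}
Regard $y_j$ as a family of paths with time $t_j$, and let $\kappa_j$ be contraction with $\partial/\partial t_j$. Put $U_j:=U^{y_j}(t_j)$, with $t_k=1$. It involves only the differentials $dt_1,\dots,dt_{j-1}$.

The paths $y_j$ run along rays from $y_{j-1}$ to $v_j$, so $\iota_j\beta=0$ implies $\kappa_jy_j^*\beta=0$. Let $Z$ be any arrow into $\sigma$. By \eqref{eq:JH}, $y_j^*H_jZ$ contains no $dt_j$, vanishes at $t_j=1$, and is sent by $\nabla_{t_j}+\dot\Theta$ to $-\kappa_jy_j^*Z$. Likewise, $y_k^*J_k$ solves the homogeneous equation with final value $1$. Variation of constants gives
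\[
y_{j-1}^*H_jZ=\int_0^1U_j\,\kappa_jy_j^*Z\,dt_j,\qquad y_{k-1}^*J_k=U_k .
\]
Since $P_0=y_0^*$, we obtain
\[
\Phi_\sigma=\int_0^1\!\cdots\!\int_0^1U_1\kappa_1U_2\kappa_2\cdots U_{k-1}\kappa_{k-1}U_k\;dt_1\cdots dt_{k-1}.
\]
For $j\le i$, the contraction $\kappa_i$ commutes with $U_j$, so the integrand is $\kappa_1\cdots\kappa_{k-1}(U_1\cdots U_k)$. The $j$th leg of $\theta_k$ is $y_j$ with its time rescaled, and therefore $U_1\cdots U_k=U^{\theta_k}(1)$. The formula now follows from $\kappa_1\cdots\kappa_{k-1}(dt_1\wedge\cdots\wedge dt_{k-1})=(-1)^{\binom{k-1}2}$.

On the face $t_i=0$, the $i$th leg is constant and $\theta_k$ is a reparametrization of $\theta_{k-1}$ in the $i$th face of $\Delta^k$. On the face $t_i=1$, it is a reparametrized concatenation of $\theta_i$ in the front face with $\theta_{k-i}$ in the back face. After the substitution $t_j\mapsto1-t_j$, these are the two conditions that define a good family in \cite[Sect.~4.3]{HP}.

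The substitution multiplies the integral by $(-1)^{k-1}$. Let $q:=\wdeg w+1-k$ be the degree of the linear map $\Psi(w)(\sigma)$. Since $k\wdeg w\equiv kq\pmod 2$, this map is $(-1)^{\binom k2+kq}$ times the sum of iterated integrals over the new family. The functor of \cite{HP}, computed with the auxiliary connection $\nabla$, is the same sum times a sign $(-1)^\nu$, whose exponent simplifies to $\binom k2+(k-1)q$. The two differ by $(-1)^q$, which is conjugation by the involution acting as $(-1)^n$ on $E^n$.
\end{proof}

The family in Theorem \ref{thm:chen} is the mirror image, under reversal of the vertices, of the example given in \cite{HP}. Other families give other formulas, and we make no claim about them.

\end{document}
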